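\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bW}{\mathbf{W}}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\range}{range}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\bar}{\overline}

\title{Non-Gaussian Component Analysis at the Exact Minimax Risk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
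\maketitle

\begin{abstract}
Non-Gaussian component analysis seeks an $m$-dimensional subspace of $\R^d$ which carries all the deviation of a distribution from normality. Diederichs, Juditsky, Nemirovski and Spokoiny estimated this subspace at rate $N^{-1/2}$, assuming that a prescribed family of test functions identifies it. We remove this assumption and determine the minimax risk. For a fixed non-Gaussian component with an exponential moment and Fisher information $I+J$, the minimax squared error of the projector in whitened coordinates is $(2+o(1))(d-m)\tr[J^{-1}]/N$ whenever $d=o(N)$.

An estimator which knows neither $m$, nor the covariance, nor the law of the component attains this risk in $O(N^2d)$ operations as soon as $N\ge Cd^{k/2}$. Here $k$ is a finite integer determined by the cumulants of the component. If $N\le d^{k/2-\epsilon}$, no polynomial estimator of degree at most $d^{\epsilon/(3k)}$ is consistent.
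\\[2ex]
\noindent{\em Mathematical Subject Classification:} 62G05, 62H25, 62C20, 68Q17
\end{abstract}

\section{Introduction}

Nonparametric inference in $\R^d$ is rarely feasible for large $d$ unless the distribution has some low-dimensional structure. In {\em Non-Gaussian Component Analysis} (NGCA), introduced in \cite{BKSS}, the structure is linear. A few linear forms of the observation have an arbitrary joint law, and what remains is Gaussian noise. These forms span the {\em target space} $\cI$, and one wishes to estimate the projector $\Pi^*$ onto it. The covariance of the noise is unknown, so second moments do not help to locate $\cI$.

Diederichs, Juditsky, Nemirovski and Spokoiny \cite{DJNS} estimate $\Pi^*$ by a semidefinite program built from a family of test functions. Their main theorem gives root-$N$ accuracy if $m=\dim\cI$ is known and the family satisfies an identifiability assumption. It does not say when the assumption holds, or how the constant in it grows with $d$. Later procedures \cite{VX,TV,GS} have polynomial sample complexity under moment conditions, but their guarantees are not sharp in the dimension or in the accuracy.

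In this paper we improve the theorem of \cite{DJNS}, using a different estimator, in three respects. First, the new bound holds for every distribution in their model, with no identifiability assumption and no knowledge of $m$ or of the covariance. Second, it has the minimax order $d/N$ and, when the Fisher information is finite, the exact minimax constant. Third, it holds from a sample size $Cd^{k/2}$, with no logarithmic factor, and we prove that polynomial estimators of low degree fail at any smaller exponent. Throughout, the law of the non-Gaussian component is fixed while $d$ and $N$ vary.

Section~\ref{sec:setup} describes the model and earlier results. The estimator and its risk bounds are given in Section~\ref{sec:est}, and the lower bounds in Section~\ref{sec:low}. Proofs are collected in the appendix.

\section{Non-Gaussian Component Analysis}\label{sec:setup}

\subsection{The setup}

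We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Frobenius norm. Eigenvalues $\lambda_i(\cdot)$ are in decreasing order, and $\Pi_\cV$ is the orthogonal projector onto $\cV$.

The observations $X_1,\dots,X_N$ are independent copies of
\begin{equation}\label{model}
X=\mu+A\xi,\qquad \xi=(Z,G)\in\R^m\times\R^{d-m},\qquad 1\le m<d,
\end{equation}
where $G$ is standard normal and independent of $Z$. The vector $\mu$, the invertible matrix $A$, the dimension $m$ and the law $p$ of $Z$ are unknown. We normalize so that $\E Z=0$ and $\E ZZ^T=I$. Then $\Sigma=AA^T$ is the covariance of $X$, and we denote its condition number by $\chi$. The dimension $m$ is taken {\em minimal}: there is no unit vector $u$ such that $u^TZ$ is Gaussian and independent of $(I-uu^T)Z$. Our only standing restriction is that $\E e^{c|Z|}<\infty$ for some $c>0$.

Write $A^{-T}=[B,B_\perp]$ with $B\in\R^{d\times m}$, so that $Z=B^T(X-\mu)$. The target space is $\cI=\range B$, and $\Pi^*=\Pi_\cI$.

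In \cite{DJNS} the density of $X$ is a Gaussian density multiplied by $q(Tx)$, with $T$ linear and $q$ positive and bounded. This factor changes the law of $TX$ but not the conditional law of $X$ given $TX$. Their model is therefore the special case of (\ref{model}) in which $Z$ is an affine image of $TX$, and there $Z$ has Gaussian tails.

We identify $\R^m$ with $\R^m\times\{0\}=A^T\cI$ and denote the projector onto it by $\Pi_0$. Besides the Euclidean error we use the affine invariant loss
\[
\cL(\cV)=\|\Pi_{\Sigma^{1/2}\cV}-\Pi_{\Sigma^{1/2}\cI}\|_2^2=\|\Pi_{A^T\cV}-\Pi_0\|_2^2 .
\]
Projectors of equal rank satisfy $\|P-P'\|_2^2=2\|(I-P)P'\|_2^2$. Hence the identity $(I-\Pi_\cV)\Pi^*=(I-\Pi_\cV)A^{-T}(I-\Pi_{A^T\cV})\Pi_0A^T\Pi^*$ gives
\begin{equation}\label{cond}
\|\Pi_\cV-\Pi^*\|_2^2\le\chi\,\cL(\cV)\qquad\mbox{if }\dim\cV=m .
\end{equation}

\subsection{Earlier estimation procedures}

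The procedures of \cite{BKSS,DJSS,DJNS} rest on Stein's identity, by which
\begin{equation}\label{stein}
\E\nabla\psi(X)-\Sigma^{-1}\E[(X-\mu)\psi(X)]\in\cI
\end{equation}
for every smooth Lipschitz function $\psi$. Assumption~1 of \cite{DJNS} concerns those $\ell_1$-bounded combinations of $L$ given test functions $f(\cdot,\omega_\ell)$ for which the second term vanishes. It requires that $\Pi^*$ be dominated by $\mu^*$ times a convex combination of the matrices $\beta\beta^T$, where $\beta$ runs over the resulting vectors (\ref{stein}). For known $m$, Theorem~1 of that paper then yields, with probability $1-\varepsilon$,
\begin{equation}\label{old}
\|\hat\Pi-\Pi^*\|_2^2\le C\mu^*\,\frac{\min(d,\ln L)+\ln\varepsilon^{-1}}{N}.
\end{equation}
Here $C$ depends on the test functions and on the least eigenvalue of the noise covariance. For unknown $m$ the procedure needs a lower bound on this eigenvalue. The product $C\mu^*$ may depend on $d$. Root-$N$ rates in fixed dimension have also been obtained by estimating the gradient of the log-density \cite{SNS}.

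Vempala and Xiao \cite{VX} and Tan and Vershynin \cite{TV} recover $\cI$ in polynomial time for fixed $m$, provided every one-dimensional marginal of $Z$ has a non-Gaussian moment of bounded order. Goyal and Shetty \cite{GS} do so for arbitrary $m$ and sub-Gaussian $Z$. For $m=1$, let $k$ be the order of the first non-Gaussian moment. The sample size $d^{k/2}$, up to logarithms, and corresponding low-degree bounds appear in the work of Mao and Wein \cite{MW} for $k=4$ and of Dudeja and Hsu \cite{DH} for higher orders. Statistical query lower bounds go back to \cite{DKS}.

The closest result for general $m$ concerns a different model, multi-index regression with a known Gaussian design. Damian, Lee and Bruna \cite{DLB} estimate the index space there in stages, by a kernel $U$-statistic which conditions on the directions already found. They show that a ``generative leap'' exponent governs the sample size; see also \cite{DIKZ,LM}. We borrow from them the staged scheme, the use of a kernel on the directions already found, and the idea of the exponent.

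\subsection{The leap exponent}

Let $\kappa_r$ be the cumulant of order $r$ of $Z$, viewed as a symmetric $r$-linear form on $\R^m$. For a subspace $S\subsetneq\R^m$, let $k(S)$ be the least $l\ge1$ such that
\[
\kappa_r(u_1,\dots,u_l,w_1,\dots,w_{r-l})\ne0\quad\mbox{for some } r\ge\max(3,l),\ u_i\in S^\perp,\ w_i\in S .
\]
The {\em leap exponent} of $p$ is
\[
k=\max_{S\subsetneq\R^m}k(S).
\]
Clearly $k\ge k(\{0\})\ge3$. The exponent is always finite. Indeed, the Laplace transform of $Z$ is analytic near the origin. If $\kappa_r(u,\cdot)=0$ for all $r\ge3$, this transform splits off a Gaussian factor in the direction $u$. So, by minimality,
\begin{equation}\label{min}
\kappa_r(u,\cdot)=0\ \mbox{ for all } r\ge3\quad\Longrightarrow\quad u=0 .
\end{equation}
These conditions are linear in $u$, so the orders $r\le r_0$ already suffice for some $r_0$. Splitting the remaining arguments along $S\oplus S^\perp$ gives $k(S)\le r_0$ for every $S$.

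If every marginal has a non-Gaussian moment of order at most $r$, as in \cite{VX,TV,GS}, then $k\le r$. But $k$ can be much smaller than the order of the moments that identify $\cI$. Consider the density
\[
p(z_1,z_2)=p_1(z_1)\,\phi(z_2)\,(1+a(z_1)\sin z_2).
\]
Here $\phi$ is the standard normal density and $p_1$ is standardized with nonzero third moment. The function $a\ne0$ satisfies $|a|\le1/2$ and is orthogonal in $L^2(p_1)$ to the polynomials of degree at most $r$, where $r\ge2$. Then $Z_2$ is exactly Gaussian, and all moments up to order $r+1$ are those of $p_1\otimes\phi$. Nevertheless $k=3$. For the first coordinate axis $k(S)=1$, since $\E[Z_2|Z_1]\ne0$, and for every other $S$ the form $\kappa_3$ is nonzero on $S^\perp$.

\section{Structural Analysis by Reflection}\label{sec:est}

\subsection{Reflected observations}

Orthogonal combinations of independent copies of a centered Gaussian vector are independent. This fact underlies the classical characterizations of the normal law \cite{KLR}. We use it in place of (\ref{stein}), because it holds whatever the covariance.

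Let $l\ge1$ and $b=2l+1$. From $b$ independent centered observations $Y_0,\dots,Y_{b-1}$ we form the {\em block of order} $l$,
\begin{equation}\label{block}
\zeta=(\zeta_0,\dots,\zeta_l),\qquad \zeta_a=Y_a-\frac2b\sum_{i=0}^{b-1}Y_i .
\end{equation}
The reflection $I-\frac2b\mathbf 1\mathbf 1^T$ is orthogonal. The Gaussian part of $\zeta_0$ is therefore independent of $\zeta_1,\dots,\zeta_l$, and only its non-Gaussian part can be predicted from them.

Given a projector $P$ onto the directions already found, define the kernel
\[
K(\zeta,\zeta')=\exp\left(-\tfrac12|P(\zeta_l-\zeta_l')|^2\right)\prod_{a=1}^{l-1}(1+\zeta_a^T\zeta_a').
\]
Take two independent groups of $n$ blocks. Let $\bU$ and $\bU'$ be the $n\times d$ matrices whose rows are the vectors $\zeta_0$ of the first and of the second group, and let $\bK$ be the $n\times n$ kernel matrix between the groups. Our basic statistic is
\begin{equation}\label{stat}
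\bU^T\bH\bU,\qquad\mbox{where $\bH$ is the projector of $\R^n$ onto }\range(\bK\bU').
\end{equation}
The projector $\bH$ has rank at most $d$ and is independent of the Gaussian part of $\bU$. In the Gaussian directions, (\ref{stat}) is thus conditionally a Wishart matrix with at most $d$ degrees of freedom, for any $p$, $l$ and $P$. This is why a single threshold works for all distributions.

\subsection{The estimator and its accuracy}

The only input of the procedure, besides the data, is a confidence parameter $t\ge1$.

\paragraph{Algorithm 1.}
\begin{enumerate}
\item Let $W$ be the inverse square root of the sample covariance of the first $\lfloor N/2\rfloor$ observations. Split the others into triples $(X,X',X'')$ and replace each triple by $Y=W(X+X'-2X'')/\sqrt6$. Set $Q_0=P_0=0$.
\item For $j=1,\dots,\lfloor\log_2N\rfloor$ do the following. For every $l\ge1$ such that
\[
n_{jl}=\left\lfloor\frac{2^{-j-l}N}{12(2l+1)}\right\rfloor\ge1,
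\]
form two groups of $n_{jl}$ blocks of order $l$ from unused vectors $Y$, and compute (\ref{stat}) with $P=P_{j-1}$. Put
\[
Q_j=Q_{j-1}+\sum_l2^{-j-l}\,\bU_{jl}^T\bH_{jl}\bU_{jl},
\]
and let $P_j$ be the projector onto $\min(j,d)$ principal eigenvectors of $Q_j$.
\item Let $Q$ be the last matrix $Q_j$, and $\hat S$ the span of its eigenvectors with eigenvalue above $\tau=32(d+t)$. Return $\hat m=\dim\hat S$ and $\tilde\cI=W\hat S$.
\end{enumerate}

Step 2 uses at most $\sum_{j,l}6(2l+1)n_{jl}\le N/2$ observations. No tensor is formed, and for $N\ge d^{3/2}$ the cost is $O(N^2d)$ arithmetic operations, whatever $k$ is.

\begin{theorem}\label{th:main}
There are $C,c>0$, depending only on $p$, with the following property. For all $d>m$, all $\mu$ and $A$, all $N\ge Cd^{k/2}$ and $1\le t\le N^c$, with probability at least $1-Ce^{-t}$:
\begin{itemize}
\item[(i)] $\hat m=m$;
\item[(ii)] the estimated subspace satisfies
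\[
\cL(\tilde\cI)\le C\,\frac{d+t}{N}\qquad\mbox{and}\qquad\|\Pi_{\tilde\cI}-\Pi^*\|_2^2\le C\chi\,\frac{d+t}{N}.
\]
\end{itemize}
\end{theorem}

Unlike (\ref{old}), this bound has no constant that depends on $d$. It needs no identifiability assumption, and $Z$ need not have a density. Statement (i) and the first bound in (ii) hold however badly $\Sigma$ is conditioned. The sample size arises as follows: each round creates a new eigenvalue of order at least $N^2/(N+d^{k-1})$, which must exceed the noise level $d$.

The condition $N\ge Cd^{k/2}$ is needed only to keep the running time polynomial.

\begin{proposition}\label{pr:net}
There is an estimator, depending on $p$ and computed by a search of size exponential in $d$, for which the conclusions of Theorem~\ref{th:main} hold for all $N\ge Cd$.
\end{proposition}

\subsection{Efficient correction}

Suppose now that $p$ has {\em finite Fisher information}: it has a density with weak gradient $-s\,p$, where $\E|s(Z)|^2<\infty$. Put
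\[
J=\E[(s(Z)-Z)(s(Z)-Z)^T]=\E[s(Z)s(Z)^T]-I .
\]
This matrix is positive definite. Indeed, $Ju=0$ means that $\partial_up=-(u^Tz)p$, and for $u\ne0$ this contradicts minimality. Define
\[
\cR(A)=2\,\tr[(I-\Pi^*)\Sigma^{-1}]\;\tr[(B^TB)^{-1}J^{-1}].
\]
For $\Sigma=I$ this equals $2(d-m)\tr[J^{-1}]$.

We improve a pilot estimator $\tilde\cI$ by one application of (\ref{stein}), with an estimate of the score as test function. This is a one-step correction in the sense of \cite{BKRW}. That the score is the best test function for a single component in fixed dimension was shown by Hyv\"arinen \cite{H97}; we estimate it by a form of score matching \cite{H05,SNS}. The correction uses the whole sample, including the data that produced the pilot.

Let $\bar X$ and $\hat\Sigma$ be the sample mean and covariance, with divisor $N$. Choose a basis $\tilde B\in\R^{d\times\hat m}$ of $\tilde\cI$ with $\tilde B^T\hat\Sigma\tilde B=I$, and put $y_i=\tilde B^T(X_i-\bar X)$. Let $\nu=1/\ln(N/d)$, and let $r$ be the largest integer with $L=\binom{\hat m+r}{r}\le\ln(N/d)$. Let $h(y)\in\R^L$ have the coordinates
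\begin{equation}\label{feat}
h_\alpha(y)=y^\alpha e^{-|y|^2/2}/\sqrt{\alpha!}\,,\qquad|\alpha|\le r,
\end{equation}
and let $\nabla h$ be the $\hat m\times L$ matrix of their gradients. Compute
\[
\hat\cB=\frac1N\sum_i\left[\tilde B\nabla h(y_i)-\hat\Sigma^{-1}(X_i-\bar X)h(y_i)^T\right],\qquad
\hat\Lambda=\frac1N\sum_i\left[\nabla h(y_i)-y_ih(y_i)^T\right].
\]
Let $\hat V$ be the sample covariance of the least squares residuals of $h(y_i)$ on $(1,y_i)$. The corrected estimator is
\begin{equation}\label{onestep}
\hat B=\hat\cB(\hat V+\nu I)^{-1}\hat\Lambda^T,\qquad\hat\cI=\range\hat B,\qquad\hat\Pi=\Pi_{\hat\cI}.
\end{equation}
Whenever a step of either procedure is undefined, we return $\{0\}$.

\begin{theorem}\label{th:eff}
Let $p$ have finite Fisher information. Suppose that, for a constant $C_1$, the pilot has dimension $m$ and $\cL(\tilde\cI)\le C_1(d+\ln N)/N$ with probability at least $1-C_1N^{-2}$. Then, as $d/N\to0$:
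\begin{itemize}
\item[(i)] uniformly in $\mu$ and $A$,
\[
\E\,\cL(\hat\cI)\le(1+o(1))\,\frac{2(d-m)\tr[J^{-1}]}{N};
\]
\item[(ii)] uniformly in $\mu$ and in $A$ with bounded $\chi$,
\[
\E\|\hat\Pi-\Pi^*\|_2^2\le(1+o(1))\,\frac{\cR(A)}{N}.
\]
\end{itemize}
\end{theorem}

Theorem~\ref{th:main} and Proposition~\ref{pr:net}, with $t=3\ln N$, provide such pilots.

\section{Lower Bounds}\label{sec:low}

\subsection{The minimax risk}

The next bound is proved by a van Trees inequality on the orthogonal group, a method developed by Wahl \cite{Wahl} for principal component analysis.

\begin{theorem}\label{th:low}
Let $p$ have finite Fisher information, and fix $d>m$, $N$, $\mu$ and $\Sigma$. For every estimator $\hat\Pi$, even one that uses $p$, $\mu$ and $\Sigma$, there is a matrix $A$ with $AA^T=\Sigma$ such that
\[
\E\|\hat\Pi-\Pi^*\|_2^2\ge\frac{\cR(A)}{N+Cd},
\]
where $C$ depends only on $p$ and $\chi$.
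\end{theorem}

In particular, no risk bound of smaller order than $d/N$ can hold for all orientations of $\cI$, despite the factor $\min(d,\ln L)$ in (\ref{old}). Taking $\Sigma=I$ and combining with Section~\ref{sec:est}, we obtain the following.

\begin{corollary}
Let $p$ have finite Fisher information. As $d/N\to0$,
\[
\inf_{\hat\cI}\sup_{\mu,A}\E\,\cL(\hat\cI)=(1+o(1))\,\frac{2(d-m)\tr[J^{-1}]}{N}.
\]
In the range $N\ge Cd^{k/2}$, Algorithm~1 with $t=3\ln N$ followed by (\ref{onestep}) attains this risk in $O(N^2d)$ operations, using nothing but the data.
\end{corollary}

\subsection{Polynomial estimators}

Following Schramm and Wein \cite{SW}, we use polynomials of low degree as a model of tractable estimators. The Hermite expansion in our proof is the one used for testing in \cite{MW,DH,DLB}; hypercontractivity turns it into a bound for estimation.

\begin{theorem}\label{th:poly}
Fix $p$ and $\epsilon>0$, and let $d\to\infty$ with $N\le d^{k/2-\epsilon}$. If the entries of $\hat\Pi$ are polynomials of degree at most $d^{\epsilon/(3k)}$ in the observations, then, for $\mu=0$,
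\[
\sup_{A:\,AA^T=I}\E\|\hat\Pi-\Pi^*\|_2^2\ge1-o(1).
\]
\end{theorem}

The theorem holds for each law $p$, with the same $k$ as in Theorem~\ref{th:main}. It is evidence of computational hardness and not a proof of it. Algorithm~1 is not itself a polynomial, and for some discrete laws lattice reduction succeeds with fewer observations \cite{DK,ZSWB}.

\section{Conclusions}

For a fixed non-Gaussian component, the target space can be estimated without an identifiability assumption and with the exact minimax constant. Not knowing $m$, $\Sigma$ or $p$ costs nothing to first order. The Fisher information determines the risk, and the leap exponent determines the sample size from which our polynomial-time procedure attains it.

The results have two limitations. The constants depend on $p$, and hence on $m$, so the guarantee of \cite{GS} for $m$ growing with $d$ is not superseded. Components without an exponential moment are not covered.

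\begin{thebibliography}{99}\small
\bibitem{Ad} R. Adamczak. A tail inequality for suprema of unbounded empirical processes with applications to Markov chains. {\em Electron. J. Probab.} 13 (2008), 1000--1034.
\bibitem{BKRW} P. Bickel, C. Klaassen, Y. Ritov, J. Wellner. {\em Efficient and Adaptive Estimation for Semiparametric Models}. Johns Hopkins Univ. Press, 1993.
\bibitem{BKSS} G. Blanchard, M. Kawanabe, M. Sugiyama, V. Spokoiny, K.-R. M\"uller. In search of non-Gaussian components of a high-dimensional distribution. {\em J. Mach. Learn. Res.} 7 (2006), 247--282.
\bibitem{DLB} A. Damian, J. D. Lee, J. Bruna. The generative leap: sharp sample complexity for efficiently learning Gaussian multi-index models. arXiv:2506.05500.
\bibitem{DIKZ} I. Diakonikolas, G. Iakovidis, D. Kane, N. Zarifis. Robust learning of multi-index models via iterative subspace approximation. Preprint, 2025.
\bibitem{DK} I. Diakonikolas, D. Kane. Non-Gaussian component analysis via lattice basis reduction. {\em COLT}, 2022.
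\bibitem{DKS} I. Diakonikolas, D. Kane, A. Stewart. Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures. {\em FOCS}, 2017.
\bibitem{DJNS} E. Diederichs, A. Juditsky, A. Nemirovski, V. Spokoiny. Sparse non Gaussian component analysis by semidefinite programming. arXiv:1106.0321.
\bibitem{DJSS} E. Diederichs, A. Juditsky, V. Spokoiny, C. Sch\"utte. Sparse nonGaussian component analysis. arXiv:0904.0430.
\bibitem{DH} R. Dudeja, D. Hsu. Statistical-computational trade-offs in tensor PCA and related problems via communication complexity. arXiv:2204.07526.
\bibitem{GS} N. Goyal, A. Shetty. Non-Gaussian component analysis using entropy methods. arXiv:1807.04936.
\bibitem{H97} A. Hyv\"arinen. One-unit contrast functions for independent component analysis: a statistical analysis. {\em Neural Networks for Signal Processing VII}, 1997.
\bibitem{H05} A. Hyv\"arinen. Estimation of non-normalized statistical models by score matching. {\em J. Mach. Learn. Res.} 6 (2005), 695--709.
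\bibitem{Jan} S. Janson. {\em Gaussian Hilbert Spaces}. Cambridge Univ. Press, 1997.
\bibitem{KLR} A. Kagan, Yu. Linnik, C. R. Rao. {\em Characterization Problems in Mathematical Statistics}. Wiley, 1973.
\bibitem{LM} H. Latourelle-Vigeant, T. Misiakiewicz. Statistical-computational trade-offs in learning multi-index models via harmonic analysis. arXiv:2602.09959.
\bibitem{MW} C. Mao, A. S. Wein. Optimal spectral recovery of a planted vector in a subspace. arXiv:2105.15081.
\bibitem{SNS} H. Sasaki, G. Niu, M. Sugiyama. Non-Gaussian component analysis with log-density gradient estimation. arXiv:1601.07665.
\bibitem{SW} T. Schramm, A. S. Wein. Computational barriers to estimation from low-degree polynomials. arXiv:2008.02269.
\bibitem{TV} Y. S. Tan, R. Vershynin. Polynomial time and sample complexity for non-Gaussian component analysis: spectral methods. {\em COLT}, 2018, 498--534.
\bibitem{VX} S. Vempala, Y. Xiao. Structure from local optima: learning subspace juntas via higher order PCA. Preprint, 2011.
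\bibitem{Ver} R. Vershynin. Introduction to the non-asymptotic analysis of random matrices. arXiv:1011.3027.
\bibitem{Wahl} M. Wahl. Van Trees inequality, group equivariance, and estimation of principal subspaces. arXiv:2107.08723.
\bibitem{ZSWB} I. Zadik, M. J. Song, A. S. Wein, J. Bruna. Lattice-based methods surpass sum-of-squares in clustering. {\em COLT}, 2022.
\end{thebibliography}

\appendix
\section{Appendix}

Unless stated otherwise, $C$, $c$ and the constants in $O(\cdot)$ depend only on $p$, and $O(\cdot)$ refers to the operator norm. A bar denotes a sample average. ``With high probability'' means with probability at least $1-Ce^{-t}$. We put
\[
\delta=\sqrt{(d+t)/N}.
\]
The hypotheses of the upper bounds allow us to assume that $\delta$ is below any given constant.

We use three standard facts \cite{Ver,Jan}.
\begin{itemize}
\item[(F1)] An $n_1\times n_2$ standard Gaussian matrix has norm at most $\sqrt{n_1}+\sqrt{n_2}+\sqrt{2x}$ with probability at least $1-e^{-x}$.
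\item[(F2)] For fixed weights $|w_i|\le1$ and $n\ge d+t$, with high probability $\|n^{-1}\sum_{i\le n}w_i(G_iG_i^T-I)\|\le C\sqrt{(d+t)/n}$. This is Bernstein's inequality on a $1/4$-net of the sphere.
\item[(F3)] A polynomial $f$ of degree at most $D$ in Gaussian variables satisfies $\|f\|_{L^q}\le(q-1)^{D/2}\|f\|_{L^2}$ for $q\ge2$.
\end{itemize}

\begin{lemma}\label{le:conc}
Let $v_1,\dots,v_n$ be independent copies of a vector $v$ in a separable Hilbert space. Suppose that $(\E|v|^q)^{1/q}\le\rho q^a$ for all $q\ge1$, where $a\ge1$, and that $\E\langle w,v\rangle^2\le\sigma^2$ for all unit $w$. If $1\le t\le n^{1/(4a)}$, then with probability at least $1-4e^{-t}$,
\[
|\bar v-\E v|\le C_a(\rho+\sigma\sqrt t)/\sqrt n .
\]
\end{lemma}

\begin{proof}
Let $F=n|\bar v-\E v|$, and let $\omega$ be the Orlicz $\psi_{1/a}$-norm of $\max_i|v_i-\E v|$. Theorem~4 of \cite{Ad}, applied to a countable dense set of unit linear forms, states that
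\[
\mathbf P\left(F\ge\tfrac32\E F+x\right)\le\exp\left(-\frac{x^2}{3n\sigma^2}\right)+3\exp\left(-\Big(\frac{x}{C_a\omega}\Big)^{1/a}\right).
\]
Here $\E F\le2^a\rho\sqrt n$ and $\omega\le C_a\rho\ln^a(n+1)$. Take $x=\sigma\sqrt{3nt}+C_a\omega t^a$ and use $t^a\le n^{1/4}$.
\end{proof}

Below, $a$ is bounded in terms of $k$ and $n\ge cN$, so the restriction on $t$ follows from $t\le N^c$. Applying (F2) to $GG^T$, and the lemma to $\xi$, $ZZ^T$ and $GZ^T$, we find that a sample of size at least $N/3$ satisfies, with high probability,
\begin{equation}\label{cov}
|\bar\xi|+\|\bar{\xi\xi^T}-I\|\le C\delta .
\end{equation}

Finally, let $\varphi(y)=(h_\alpha(y))_\alpha$ be the sequence (\ref{feat}) over all multi-indices, in any dimension. Then $\langle\varphi(x),\varphi(y)\rangle=e^{-|x-y|^2/2}$. Hence $|\varphi|=1$, and $|\partial_u\varphi|=1$ and $|\partial_u^2\varphi|=\sqrt3$ for unit $u$.

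\subsection{Proof of Theorem \ref{th:main}}

Let $T$ be the inverse square root of the sample covariance of the first $\lfloor N/2\rfloor$ vectors $\xi_i$. We condition on these vectors and assume, by (\ref{cov}), that
\[
\|T-I\|+\|T^{-1}-I\|\le C\delta\le1/4 .
\]
Since $(WA)^TWA=T^2$, the matrix $WA$ is a rotation times $T$. Step~2 commutes with rotations, so we may take $WA=T$. Then $A^T\tilde\cI=T\hat S$.

Each $Y$ has the form $T(Z^\circ,G^\circ)$, where $G^\circ$ is standard normal and independent of $Z^\circ$. The vector $Z^\circ$ is centered, and its cumulants are $\kappa_r^\circ=(2+(-2)^r)6^{-r/2}\kappa_r$. This factor is nonzero for $r\ge2$. In a block, $\zeta_a=T(z_a,g_a)$, where $g_0,\dots,g_l$ are independent standard normal vectors, independent of $(z_0,\dots,z_l)$. Accordingly we write $\bU=[\bZ,\bG]T$ and $\bU'=[\bZ',\bG']T$.

For a subspace $S\subset\R^m$ and a block of order $l$, define
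\[
\Theta_l(S)=\E\left[z_0\otimes\varphi(\Pi_Sz_l)\otimes(1,z_1)\otimes\cdots\otimes(1,z_{l-1})\right],\qquad M_l(S)=\Theta_l(S)\Theta_l(S)^T .
\]
Here $\Theta_l(S)$ is viewed as a matrix with $m$ rows, indexed by the coordinates of $z_0$. The $m\times m$ matrix $M_l(S)$ is continuous in $\Pi_S$ and does not depend on $d$.

\begin{lemma}\label{le:gap}
There is $\gamma>0$ such that $M_1(\R^m)^2\succeq\gamma I$ and
\[
\lambda_{\dim S+1}\left(\Pi_S+M_k(S)^2\right)\ge\gamma\qquad\mbox{for all }S\subsetneq\R^m .
\]
\end{lemma}

\begin{proof}
Suppose that $u^T\Theta_l(S)=0$. Let $\eta$ be the product of $u^Tz_0$ and any subfamily of the variables $v_a^Tz_a$, $1\le a<l$, with arbitrary $v_a\in\R^m$. Then $\E[\eta\,\varphi(\Pi_Sz_l)]=0$. This says that the signed measure $\E[\eta\,1\{\Pi_Sz_l\in\cdot\}]$ has zero convolution with a Gaussian density, so the measure is zero. Thus $\E[\eta\,|\,\Pi_Sz_l]=0$.

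Let $1\le i\le l$, $r\ge0$ and $w_1,\dots,w_r\in S$. Consider the joint cumulant of
\[
u^Tz_0,\ \ v_1^Tz_1,\dots,v_{i-1}^Tz_{i-1},\ \ w_1^Tz_l,\dots,w_r^Tz_l .
\]
In its expression through moments, each product has a factor that contains $u^Tz_0$, and this factor vanishes. So the cumulant is zero. By (\ref{block}) and multilinearity, it also equals $c_{ir}\,\kappa^\circ_{i+r}(u,v_1,\dots,v_{i-1},w_1,\dots,w_r)$, where, with $x=2/b$,
\begin{align*}
c_{ir}&=i(1-x)(-x)^{i+r-1}+(-x)^i(1-x)^r+(b-i-1)(-x)^{i+r}\\
&=(-x)^i\left[(1-x)^r+(-x)^{r-1}(i-2+x)\right].
\end{align*}
The bracket equals $(2-i)/x$ for $r=0$ and $i-1$ for $r=1$. For $r\ge2$, the bracket times $b^r$ is $(b-2)^r+(-2)^{r-1}(b(i-2)+2)$, which is an odd integer because $b$ is odd. Hence $c_{ir}\ne0$ whenever $i+r\ge3$, and
\[
\kappa_{i+r}(u,v_1,\dots,v_{i-1},w_1,\dots,w_r)=0\qquad\mbox{for }1\le i\le l,\ i+r\ge3 .
\]

For $l=1$ and $S=\R^m$, (\ref{min}) now gives $u=0$, so $M_1(\R^m)\succ0$. For $l=k$ and $S\subsetneq\R^m$, the last display cannot hold for all $u\in S^\perp$, because $k(S)\le k$. So $\range M_k(S)\not\subset S$, and $\Pi_S+M_k(S)^2$ has rank greater than $\dim S$. Compactness of the Grassmannians of $\R^m$ gives a uniform $\gamma$.
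\end{proof}

Put $R_l=N^2/(N+d^{l-1})$.

\begin{lemma}\label{le:sig}
Let $l\in\{1,k\}$ and $cN\le n\le N$. Fix a projector $P$ of rank at most $m$ and a subspace $S\subset\R^m$. With high probability there is an $m\times m$ matrix $\hat M$ such that
\[
\bZ^T\bH\bZ\succeq cR_l\,\hat M\hat M^T,\qquad\|\hat M-M_l(S)\|\le C\left(\|P-\Pi_S\|+\sqrt{(d+t)/R_l}\right).
\]
\end{lemma}

\begin{proof}
The kernel is $K=\langle\Phi,\Phi'\rangle$, where $\Phi=\varphi(P\zeta_l)\otimes(1,\zeta_1)\otimes\cdots\otimes(1,\zeta_{l-1})$. For unit $w$ and $q\ge2$,
\begin{equation}\label{mom}
\big\||\Phi|\big\|_{L^q}\le Cd^{(l-1)/2}q^{l},\qquad\|\langle w,\Phi\rangle\|_{L^q}\le Cq^{2l}.
\end{equation}
The first bound is H\"older's inequality. For the second, condition on $z_0,\dots,z_l$ and $g_l$. Then $\langle w,\Phi\rangle$ is a multilinear form in the independent vectors $(1,\zeta_a)$, $1\le a<l$, and its coefficient tensor has Euclidean norm at most one. Its second moment is at most the product of the norms of their second moment matrices, hence at most $C\prod_a(1+|z_a|^2)$. Now apply (F3) and integrate.

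Let $\Theta=\E[z_0\otimes\Phi]$. Integrating out $g_1,\dots,g_{l-1}$ replaces $\zeta_a$ by $T(z_a,0)$ for $1\le a<l$. Moreover,
\[
|\varphi(P\zeta_l)-\varphi(\Pi_Sz_l)|\le|(PT-\Pi_S)(z_l,g_l)|,
\]
and $PT-\Pi_S$ has rank at most $2m$. Therefore
\begin{equation}\label{bias}
\|\Theta-\Theta_l(S)\|_2\le C(\|P-\Pi_S\|+\delta),\qquad\|\Theta\|_2\le C .
\end{equation}

Let $\hat\Theta$ be the average of $z_0'\otimes\Phi'$ over the second group. We apply Lemma~\ref{le:conc} and (\ref{mom}) to $z_0'\otimes\Phi'$ and to $(\Theta\Phi')z_0'^T$. With high probability,
\[
\|\hat\Theta\|_2^2\le C(1+d^{l-1}/n)\le CN/R_l,\qquad\|\Theta\hat\Theta^T-\Theta\Theta^T\|\le C\sqrt{t/N}.
\]
Now condition on the second group. The matrix $\bW=n^{-1}\bK\bZ'$ has the independent rows $\hat\Theta\Phi_i$. Put $\hat M=n^{-1}\bZ^T\bW$, which has conditional mean $\Theta\hat\Theta^T$. We apply Lemma~\ref{le:conc} and the second bound in (\ref{mom}) to $z_0(\hat\Theta\Phi)^T$ and to $|\hat\Theta\Phi|^2$. With high probability,
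\[
\|\hat M-\Theta\hat\Theta^T\|\le C\|\hat\Theta\|_2\sqrt{t/n}\le C\sqrt{t/R_l},\qquad
\|\bW\|_2^2\le Cn\|\hat\Theta\|_2^2\le CN^2/R_l .
\]
Together with (\ref{bias}) and $R_l\le N$, this proves the bound on $\hat M$. The columns of $\bW$ lie in $\range(\bK\bU')$, so $\bW\bW^T\preceq\|\bW\|^2\bH$. Hence $n^2\hat M\hat M^T\preceq C(N^2/R_l)\,\bZ^T\bH\bZ$.
\end{proof}

\paragraph{The Gaussian directions.}
The matrix $\bG_{jl}$ is independent of $\bH_{jl}$, which has rank at most $d$. Apply (F1) with $x=t+j+l$ and take a union bound. With probability at least $1-e^{-t}$, we have $\|\bH_{jl}\bG_{jl}\|^2\le8d+4(t+j+l)$ for all $j$ and $l$. On this event, for every $j$ and every unit $w\perp\R^m$,
\[
(T^{-1}w)^TQ_j(T^{-1}w)\le8d+4t+16\le16(d+t).
\]
Since $|T^{-1}w|\ge3/4$, it follows that $\lambda_{m+1}(Q)\le\tau$.

Next let $P$ be a projector with $Q_j\succeq\lambda P$. The same bound gives $|PT^{-1}w|^2\le\tau/\lambda$, so $\|(I-\Pi_0)P\|\le\sqrt{\tau/\lambda}+C\delta$. If this is less than one, then $S=\Pi_0\range P$ has the same dimension as $\range P$. Since $\Pi_Sv=\Pi_0v$ for $v\in\range P$, we get
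\begin{equation}\label{angle}
\|P-\Pi_S\|=\|(I-\Pi_0)P\|\le\sqrt{\tau/\lambda}+C\delta .
\end{equation}

\paragraph{The first $m$ rounds.}
Let $\eta=\sqrt{(d+t)/R_k}$, so that $\eta\ge\delta$. If $N\ge C_0d^{k/2}$ with $C_0\ge1$, then $R_k\ge C_0d/2$ and $R_k\ge N^{2/k}/2$. Thus, for $t\le N^{1/k}$, we can make $\eta$ as small as we wish by taking $C_0$ large.

We show by induction on $j=0,\dots,m$ that, with high probability,
\begin{equation}\label{ind}
Q_j\succeq\theta_jR_kP_j,
\end{equation}
where $\theta_j\in(0,1]$ does not depend on $C_0$. This is trivial for $j=0$. Suppose it holds for some $j<m$. By (\ref{angle}), there is a $j$-dimensional $S\subset\R^m$ with $\|P_j-\Pi_S\|\le C\eta/\sqrt{\theta_j}$. Round $j+1$ uses fresh data, so Lemma~\ref{le:sig} applies conditionally to its term $l=k$. The upper left $m\times m$ block of $T^{-1}Q_{j+1}T^{-1}$ therefore dominates
\[
\min(\theta_j,c)\,R_k\left[\Pi_S+M_k(S)^2-C\eta\,\theta_j^{-1/2}I\right].
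\]
Take $C_0$ so large that $C\eta\theta_j^{-1/2}\le\gamma/2$. Lemma~\ref{le:gap}, eigenvalue interlacing and $T\succeq\frac34I$ give $\lambda_{j+1}(Q_{j+1})\ge\frac\gamma4\min(\theta_j,c)R_k$. This is (\ref{ind}) for $j+1$.

\paragraph{Round $m+1$.}
By (\ref{ind}) and (\ref{angle}), $\|P_m-\Pi_0\|\le C\eta$. Apply Lemma~\ref{le:sig} to the term $l=1$ of round $m+1$, with $S=\R^m$. Since $R_1\ge N/2$ and $M_1(\R^m)^2\succeq\gamma I$, we obtain
\[
\lambda_m(Q)\ge\lambda_m(Q_{m+1})\ge cN>\tau .
\]
Hence $\hat m=m$, and (\ref{angle}) gives $\|\Pi_{\hat S}-\Pi_0\|\le C\delta$. As $A^T\tilde\cI=T\hat S$ and $\|T-I\|\le C\delta$, we conclude that $\cL(\tilde\cI)\le C\delta^2$. The Euclidean bound follows from (\ref{cond}). \qed

\subsection{Proof of Proposition \ref{pr:net}}

Perform step~1, and form two groups of $\lfloor N/36\rfloor$ blocks of order one. Take an $\eta_0$-net, in operator norm, of the projectors of rank $m$, where $\eta_0$ is a small constant depending on $p$. It can be chosen with at most $e^{Cd}$ elements. Compute (\ref{stat}) for every $P$ in the net, and let $Q$ be the resulting matrix with the largest $\lambda_m$. Return $W\hat S$, where $\hat S$ is spanned by $m$ principal eigenvectors of $Q$.

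By (F1) with $x=Cd+t$, with high probability $\|\bH\bG\|^2\le C(d+t)$ for all $P$ in the net. So (\ref{angle}) holds for $Q$, with $C(d+t)$ in place of $\tau$. Lemmas~\ref{le:gap} and~\ref{le:sig}, applied to the element of the net nearest to $\Pi_0$, give $\lambda_m(Q)\ge cN$. We conclude as above. \qed

\subsection{Proof of Theorem \ref{th:eff}}

Take $t=3\ln N$. Constants may now also depend on $C_1$. Note that $\delta\to0$, $r\to\infty$, $\nu\to0$ and $L\le1/\nu\le C\ln(1/\delta)$. The correction is affine equivariant, so we may compute in the coordinates in which $X=\xi$.

\paragraph{Population quantities.}
Put
\begin{gather*}
g(z)=h(z)-\E h(Z)-\E[h(Z)Z^T]z,\qquad V=\E[g(Z)g(Z)^T],\qquad\Lambda=\E\nabla g(Z),\\
f=(V+\nu I)^{-1}\Lambda^T,\qquad J_*=\Lambda f .
\end{gather*}
Since $h$ is a coordinate projection of $\varphi$, the first two derivatives of $g$ are bounded and $|g(z)|\le C(1+|z|)$, uniformly in $r$.

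Integration by parts shows that $s_u(z)=u^T(s(z)-z)$ is orthogonal to the affine functions in $L^2(p)$, and that $u^T\Lambda=\E[s_u(Z)g(Z)^T]$. Hence
\[
u^TJ_*u=\max_{a\in\R^L}\left\{2u^T\Lambda a-a^T(V+\nu I)a\right\}
=u^TJu-\min_{a\in\R^L}\left\{\|s_u-a^Tg\|_{L^2(p)}^2+\nu|a|^2\right\}.
\]
The functions $h_\alpha$ span a dense subspace of $L^2(p)$. Indeed, if $v$ is orthogonal to all of them, then the measure $v(z)e^{-|z|^2/2}p(dz)$ has zero moments and an entire Laplace transform, so $v=0$. The coordinates of $g$ are the projections of the $h_\alpha$ on the orthogonal complement of the affine functions. Therefore $J_*\to J$. The function $\psi=J_*^{-1}f^Tg$ then satisfies
\begin{equation}\label{psi}
\E[\psi(Z)\psi(Z)^T]\preceq J_*^{-1}f^T(V+\nu I)fJ_*^{-1}=J_*^{-1}\to J^{-1}.
\end{equation}

\paragraph{A good event.}
With probability at least $1-CN^{-2}$, the pilot satisfies its bound, (\ref{cov}) holds, and so do the following.
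\begin{itemize}
\item[(a)] The averages of $h(Z)$, $h(Z)h(Z)^T$, $Zh(Z)^T$, $\nabla h(Z)$, $\xi g(Z)^T$ and $G\otimes(1,Z)\otimes\nabla g(Z)$ are within $C\delta$ of their expectations in Euclidean norm. This is Lemma~\ref{le:conc}. The last two expectations are zero.
\item[(b)] $\|\bar{(GG^T-I)\,\partial_jg_\alpha(Z)}\|\le C\delta$ for all $j$ and $\alpha$. This is (F2) conditionally on the $Z_i$, with a union bound over $mL$ pairs.
\item[(c)] For a fixed constant $C_2$ chosen below, every set $\mathcal S$ of at most $C_2\delta N$ indices satisfies $\|\sum_{i\in\mathcal S}G_iG_i^T\|\le CN\delta\ln(1/\delta)$. This is (F1), with a union bound over $\exp(CN\delta\ln(1/\delta))$ sets.
\end{itemize}
On this event the expansion below is deterministic, so the dependence between the pilot and the sample plays no role.

\paragraph{Expansion of the estimator.}
Subscripts $Z$ and $G$ denote the first $m$ and the last $d-m$ rows of a matrix. We have $\tilde B^T\tilde B=I+O(\delta)$ and $\tilde B_G=O(\delta)$, so $\tilde B_Z$ is within $C\delta$ of an orthogonal matrix. A rotation of $y$ acts on $h(y)$ by an orthogonal matrix, so $\hat\cI$ does not depend on the choice of the basis $\tilde B$. We may therefore assume that $\tilde B=\binom I0+\Delta$ with $\|\Delta\|\le C\delta$. Then
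\[
e_i:=y_i-Z_i=\Delta_G^TG_i+\Delta_Z^TZ_i-\tilde B^T\bar\xi,\qquad\bar{|e|^2}\le C_2\delta^2,
\]
which defines $C_2$. By (a) and the Lipschitz bounds on $h$ and $\nabla h$, we get $\hat\Lambda=\Lambda+O(\delta)$ and
\[
\hat V=\bar{h(y)h(y)^T}-\bar{h(y)}\;\bar{h(y)}^{\,T}-\bar{h(y)y^T}\;\bar{yh(y)^T}=V+O(\delta).
\]
Consequently,
\begin{equation}\label{fhat}
(\hat V+\nu I)^{-1}\hat\Lambda^T=f+O(\delta/\nu^2),\qquad\|f\|\le C/\nu .
\end{equation}

Affine test functions contribute zero to $\hat\cB$, so we may replace $h$ by $g$ in its definition. By (a) and the Cauchy--Schwarz inequality, both $\bar{g(y)}$ and $\bar{\xi g(y)^T}$ are $O(\delta)$. With (\ref{cov}) this gives $\hat\cB=\tilde B\,\bar{\nabla g(y)}-\bar{\xi g(y)^T}+O(\delta^2)$. Thus
\begin{equation}\label{blocks}
\hat\cB_Z=\Lambda+O(\delta),\qquad\hat\cB_G=\Delta_G\bar{\nabla g(Z)}-\bar{Gg(y)^T}+O(\delta^2).
\end{equation}
Write $g(y_i)^T=g(Z_i)^T+e_i^T\nabla g(Z_i)+\varrho_i^T$, where $|\varrho_i|\le C\min(|e_i|,|e_i|^2)$. Using (b) for the first term of $e_i$ and (a) for the other two,
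\[
\bar{Ge^T\nabla g(Z)}=\Delta_G\bar{\nabla g(Z)}+O(\sqrt L\,\delta^2).
\]
This cancels the first term of $\hat\cB_G$ in (\ref{blocks}).

To bound the remainder, let $\mathcal S=\{i:|e_i|^2>\delta\}$. This set has at most $C_2\delta N$ elements. Moreover $\sum_{i\notin\mathcal S}|\varrho_i|^2\le CN\delta^3$ and $\sum_{i\in\mathcal S}|\varrho_i|^2\le CN\delta^2$. We apply the Cauchy--Schwarz inequality, with (\ref{cov}) outside $\mathcal S$ and with (c) on $\mathcal S$, and obtain
\[
\|\bar{G\varrho^T}\|\le C\delta^{3/2}\sqrt{\ln(1/\delta)} .
\]
Hence $\hat\cB_G=-\bar{Gg(Z)^T}+O(\delta^{3/2}\sqrt{\ln(1/\delta)})$. By (\ref{fhat}) and (\ref{blocks}), the matrix $\hat B_Z=J_*+O(\delta/\nu^2)$ has a bounded inverse. So $\hat\cI$ is the range of $\binom I\Gamma$, where, after absorbing powers of $\ln(1/\delta)$,
\begin{equation}\label{lin}
\Gamma=\hat B_G\hat B_Z^{-1}=-\bar{G\psi(Z)^T}+O(\delta^{4/3}),\qquad\|\Gamma\|=o(1).
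\end{equation}
Here $\delta^{4/3}=o(\sqrt{d/N})$, as one sees separately for $d\ge\ln N$ and $d<\ln N$. Since $\Gamma$ has $m$ columns, (\ref{lin}) also holds in Frobenius norm.

\paragraph{The risk.}
For fixed matrices $M_1$ and $M_2$, the independence of $G$ and $Z$ and (\ref{psi}) give
\begin{equation}\label{var}
\E\big\|M_1\bar{G\psi(Z)^T}M_2\big\|_2^2\le N^{-1}\|M_1\|_2^2\,\tr[M_2^TJ_*^{-1}M_2].
\end{equation}
On the good event $\cL(\hat\cI)\le2\|\Gamma\|_2^2$. Both losses are at most $d$, so the complement of this event contributes $O(d/N^2)$. Now (\ref{lin}) and (\ref{var}) prove (i).

In the original coordinates $\hat\cI$ is the range of $B+B_\perp\Gamma$, and $|B_\perp\Gamma x|\le\sqrt\chi\,\|\Gamma\|\,|Bx|$ for all $x$. For bounded $\chi$ it follows that, on the good event,
\[
\|\hat\Pi-\Pi^*\|_2^2=2\|(I-\Pi^*)\hat\Pi\|_2^2\le(2+o(1))\,\|(I-\Pi^*)B_\perp\Gamma(B^TB)^{-1/2}\|_2^2 .
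\]
Since $\Sigma^{-1}=BB^T+B_\perp B_\perp^T$, we have $\|(I-\Pi^*)B_\perp\|_2^2=\tr[(I-\Pi^*)\Sigma^{-1}]$. Also $\cR(A)$ is of order $d$ for bounded $\chi$. So (\ref{lin}) and (\ref{var}) prove (ii). \qed

\subsection{Proof of Theorem \ref{th:low}}

Constants may now depend on $\chi$. We may assume that $\mu=0$, that $\|\Sigma\|=1$ and, after projecting on a ball, that $\|\hat\Pi\|_2\le\sqrt m$. Let $A=\Sigma^{1/2}O$, and let $\int$ denote integration over $O$ with respect to the Haar probability on the orthogonal group.

For each pair $a=(i,j)$ with $i\le d-m$ and $j\le m$, put
\[
\vartheta_a=e_ie_j^TJ^{-1/2},\qquad\Omega_a=\begin{pmatrix}0&-\vartheta_a^T\\ \vartheta_a&0\end{pmatrix},
\]
where $e_i$ and $e_j$ are coordinate vectors. Let $\partial_a$ be the derivative at $x=0$ along the curve $Oe^{x\Omega_a}$. Then $\partial_aB=B_\perp\vartheta_a$. So $\partial_a\Pi^*$ is the sum of $(I-\Pi^*)B_\perp\vartheta_a(B^TB)^{-1}B^T$ and its transpose. It follows that
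\[
\sum_a\|\partial_a\Pi^*\|_2^2=\cR(A)\ge cd .
\]
Differentiating $B(B^TB)^{-1}B^T$ twice gives a bounded number of terms of bounded norm and rank at most $m$. Hence $\|\partial_a^2\Pi^*\|_2\le C$.

Let $f_0$ be the density of $\xi$. Along the curve, $A^{-1}X$ has density $f_0(e^{-x\Omega_a}\,\cdot\,)$. The weak derivative of $f_0$ along this rotation is integrable, so the family is differentiable in $L^1$. The score of the sample is
\[
S_a=-\sum_{n=1}^NG_n^T\vartheta_a(s(Z_n)-Z_n).
\]
These scores are centered and uncorrelated, and each has variance $N$.

By invariance of the Haar measure, $\int\partial_a\E\langle\hat\Pi-\Pi^*,\partial_a\Pi^*\rangle=0$. Expanding the derivative and summing over $a$,
\[
\int\cR=\int\E\Big\langle\hat\Pi-\Pi^*,\ \sum_a\left(S_a\,\partial_a\Pi^*+\partial_a^2\Pi^*\right)\Big\rangle .
\]
Given $O$, the second factor has mean squared norm at most $N\cR+Cd^2\le(N+Cd)\cR$. The Cauchy--Schwarz inequality gives
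\[
\int\E\|\hat\Pi-\Pi^*\|_2^2\ge\frac{\int\cR}{N+Cd}.
\]
The same inequality must then hold between the integrands for some $O$. \qed

\subsection{Proof of Theorem \ref{th:poly}}

Choose $S$ with $k(S)=k$, and write $Z=(Z',Z'')$ in coordinates adapted to $S\oplus S^\perp$. Let $m'=m-\dim S\ge1$ and $d'=d-\dim S$. Let $V$ be a uniformly random $d'\times m'$ matrix with orthonormal columns. Consider the observations $X_i=(Z_i',x_i)$ with
\[
x_i=VZ_i''+(I-VV^T)g_i,
\]
where the $g_i$ are standard normal in $\R^{d'}$. This is the model (\ref{model}) with a random orthogonal $A$, and the lower right block of $\Pi^*$ is $VV^T$.

We condition on $Z_1',\dots,Z_N'$ and denote the conditional expectation by $\E'$. The lower right block $F$ of $\hat\Pi$ is then a polynomial in $x=(x_1,\dots,x_N)$ of degree at most $D=\lfloor d^{\epsilon/(3k)}\rfloor$. Below, $L^q$ refers to the standard Gaussian law of $x$.

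\paragraph{Hermite coefficients.}
Let $H_l(z)=\E(z+\mathrm ig)^{\otimes l}/\sqrt{l!}$, with $g$ standard normal, be the normalized Hermite tensor. Put $a_l(Z')=\E[H_l(Z'')\,|\,Z']$. By the definition of $k(S)$, for small $w$ and $v$,
\[
\ln\E e^{w^TZ'+v^TZ''-|v|^2/2}=\ln\E e^{w^TZ'}+O(|v|^k).
\]
Thus $\E[e^{w^TZ'}H_l(Z'')]=0$ for $1\le l<k$ and all small $w$. Hence $a_l=0$ for these $l$. The exponential moment gives $\E|a_l|^2\le\E(|Z''|+|g|)^{2l}/l!\le(Cl)^l$ for all $l\ge1$.

We have $\E'[H_l(x_i)\,|\,V]=V^{\otimes l}a_l(Z_i')$. So every polynomial $f$ satisfies $\E'[f\,|\,V]=\sum_j\langle f,L_j^V\rangle_{L^2}$, where
\[
L_j^V=\sum_{l_1+\dots+l_N=j}\ \prod_{i=1}^N\big\langle V^{\otimes l_i}a_{l_i}(Z_i'),H_{l_i}(x_i)\big\rangle .
\]
Terms with different $j$ are orthogonal. Let $V'$ be an independent copy of $V$, and $\rho=\|V^TV'\|$. Orthonormality of the Hermite tensors gives
\[
|\langle L_j^V,L_j^{V'}\rangle_{L^2}|\le\rho^jw_j,\qquad w_j=\sum_{l_1+\dots+l_N=j}\ \prod_i|a_{l_i}(Z_i')|^2 .
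\]
A nonzero term of $w_j$ has at most $j/k$ nonzero indices $l_i$, so there are at most $2^jN^{j/k}$ such terms. Hence $\E w_j\le(Cj)^jN^{j/k}$. Each entry of $V^TV'$ is distributed as a coordinate of a uniform unit vector, so $\E\rho^j\le(Cj/d)^{j/2}$. Put
\[
\omega_j=w_j\,\E\rho^j,\qquad\Delta=\sum_{j=1}^{2D}D^{j/2}\sqrt{\omega_j}.
\]
Since $N^{1/k}d^{-1/2}\le d^{-\epsilon/k}$, we obtain
\[
\E\Delta\le\sum_{j\ge1}\left(CD^{5/2}d^{-\epsilon/k}\right)^{j/2}\to0 .
\]

\paragraph{Second moments of polynomials.}
Let $L_j$ be the mean of $L_j^V$ over $V$, so that $\|L_j\|_{L^2}^2\le\omega_j$. Let $f$ have degree at most $D$. H\"older's inequality and (F3) give
\[
|\langle f^2,L_j\rangle_{L^2}|\le\|L_j\|_{L^{D+1}}\|f\|^2_{L^{2+2/D}}\le D^{j/2}\sqrt{\omega_j}\,(1+2/D)^D\|f\|_{L^2}^2 .
\]
Summing over $1\le j\le2D$ and over the entries of $F$,
\begin{equation}\label{second}
\E'\|F\|_2^2\ge(1-e^2\Delta)\|F\|_{L^2}^2 .
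\end{equation}

\paragraph{Correlation with the target.}
By the Cauchy--Schwarz inequality,
\begin{align*}
\E'\langle F,VV^T\rangle&=\Big\langle F,\ \sum_{j=0}^D\E_V[VV^TL_j^V]\Big\rangle_{L^2}\\
&\le\|F\|_{L^2}\Big(\sum_{j=0}^Dw_j\,\E\big[\|V^TV'\|_2^2\,\rho^j\big]\Big)^{1/2}\le\|F\|_{L^2}\left(m^2/d'+m\Delta^2\right)^{1/2}.
\end{align*}
On the event $e^2\Delta\le1/2$, we combine this with (\ref{second}) and minimize over $\|F\|_{L^2}$. This yields
\[
\E'\|F-VV^T\|_2^2\ge m'-2\left(m^2/d'+m\Delta^2\right).
\]
Since $\Delta\to0$ in probability, the risk averaged over $V$ is at least $m'-o(1)\ge1-o(1)$. \qed

\end{document}
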